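\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algpseudocode}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Acceleration Under the Inner Product Test\\ with Biased Gradient Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollapragada, Byrd and Nocedal proved that unbiased gradient estimates satisfying their inner product and orthogonality tests give linear convergence, with an iteration count proportional to the condition number $\kappa$. We remove the unbiasedness assumption and lower the power of $\kappa$. The tests confine the estimate, in mean square, to an angle $\phi<\pi/2$ around the gradient. For every such angle, a momentum method with long memory needs $O(\kappa^p)$ iterations per digit of accuracy, for any $p>2\pi/(3\pi-2\phi)$. This threshold is always below one. A second method has an exponent that tends to $1/2$ as $\phi\to0$. We also determine the best dimension-free asymptotic rate exactly, for every $\kappa$ and $\phi$. It equals $1-\Theta(\kappa^{-\pi/(2\pi-2\phi)})$.
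\end{abstract}

\section{Introduction}

This paper asks how fast a first-order method can converge when its gradient estimates are only required to have a fixed relative accuracy. Adaptive sampling methods aim at this kind of accuracy, and the looser the requirement, the smaller their samples can be.

We consider the minimization of a twice continuously differentiable function $F:\R^d\to\R$ with
\begin{equation}\label{class}
\mu I\preceq\nabla^2F(x)\preceq LI\quad\text{for all }x,\qquad \mu>0,\quad \kappa=L/\mu .
\end{equation}
At a point $x_k$ the method receives an estimate $g_k$ of $u_k=\nabla F(x_k)$. The \emph{inner product test} and the \emph{orthogonality test} of Bollapragada, Byrd and Nocedal \cite{bbn} choose the sample size so that
\begin{equation}\label{tests}
\E_k\big(\ip{g_k}{u_k}-\|u_k\|^2\big)^2\le\theta^2\|u_k\|^4,\qquad
\E_k\Big\|g_k-\frac{\ip{g_k}{u_k}}{\|u_k\|^2}u_k\Big\|^2\le\nu^2\|u_k\|^2 .
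\end{equation}
(If $u_k=0$, we read this as $g_k=0$.) Their main result \cite[Theorem 3.2]{bbn} uses, in addition, that $\E_kg_k=u_k$. It states that the gradient method contracts the expected optimality gap by the factor $1-1/((1+\theta^2+\nu^2)\kappa)$ at each iteration.

For unbiased estimates, acceleration replaces $\kappa$ by $\sqrt\kappa$ \cite{vbs,gsw}, and this power is optimal even for exact gradients \cite{ny}. Unbiasedness is easily lost, however. It can fail when a sample is reused, when it is chosen deterministically, or when it is accepted because it passed a test \cite{jas}. We therefore assume \eqref{tests} alone, with any $\theta<1$ and any $\nu$. After multiplication of $g_k$ by a known constant, these conditions imply
\begin{equation}\label{rel}
\E_k\|g_k-u_k\|^2\le\epsilon^2\|u_k\|^2,\qquad \epsilon=\sin\phi,\quad 0<\phi<\pi/2 .
\end{equation}
The errors may depend on the whole past, and may be chosen by an adversary.

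Call an exponent $p$ \emph{attainable} if some method reduces the expected gap by any factor $\eta\le1/2$ using at most $K\kappa^p\log(1/\eta)$ estimates, where $K$ depends only on $p$ and $\phi$. Define
\begin{equation}\label{exps}
p_*=\frac{\pi}{2\pi-2\phi},\qquad p_1=\frac{2\pi}{3\pi-2\phi},\qquad\text{so that}\quad \tfrac12<p_*<p_1<1 .
\end{equation}
We prove three results.
\begin{enumerate}
\item Every $p>p_1$ is attainable (Theorem~\ref{thm:long}). Polynomial acceleration is thus possible at every error level $\epsilon<1$.
\item There are attainable exponents that tend to $1/2$ as $\epsilon\to0$ (Theorem~\ref{thm:nest}).
\item The best dimension-free asymptotic rate for $\|x_k-x^*\|$ is a number $\rho_*$ given by a conformal map, and $1-\rho_*$ is of order $\kappa^{-p_*}$. One method achieves this rate on every function satisfying \eqref{class}, and no method beats it on quadratics (Theorems~\ref{thm:low} and~\ref{thm:opt}). In particular, no $p<p_*$ is attainable.
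\end{enumerate}
For example, $\theta=\nu=1/2$ gives $\phi=\pi/4$, $p_1=4/5$ and $p_*=2/3$. We do not determine where in $[p_*,p_1]$ the infimum of the attainable exponents lies.

Section~\ref{sec:tests} derives \eqref{rel} from the tests. Section~\ref{sec:an} proves the first two results and Section~\ref{sec:opt} proves the third. Section~\ref{sec:fin} describes what remains open.

\subsection{Literature Review}

Relative gradient errors were studied by Polyak \cite{polyak} and Carter \cite{carter}. Condition \eqref{rel} is the norm test of Byrd et al.\ \cite{bcnw}, which Espath et al.\ \cite{espath} compare with \eqref{tests} in the unbiased case. The gradient method tolerates every $\epsilon<1$, with exponent one.

Accelerated methods have required $\epsilon$ to shrink as $\kappa$ grows. Improving on earlier analyses such as \cite{gannot}, Kornilov et al.\ \cite{korn} retain the $\sqrt\kappa$ rate for $\epsilon=O(\kappa^{-1/2})$. Vasin, Tyurin and Gasnikov \cite{vtg} reach $\epsilon=O(\kappa^{-1/4})$ and give intermediate rates for $\epsilon\le1/3$; see also \cite{longtails}. Bollapragada and Gupta \cite{bg} treat accelerated adaptive sampling with biased estimates. We know of no earlier dimension-free bound with exponent below one for a fixed $\epsilon>0$.

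Vasin and Gasnikov \cite{vg} recently used potential theory to prove a lower bound for linear-span methods on quadratics. It shows that the accelerated rate deteriorates once $\epsilon$ is of order $1/\log\kappa$. That phenomenon and that approach are theirs, and Theorem~\ref{thm:low} overlaps with their work. We give a version that covers all deterministic methods and has the exact rate, which Theorem~\ref{thm:opt} then attains.

Our proofs draw on several known ideas. Lemma~\ref{lem:convex} is an inequality of Zames--Falb type \cite{zf}, used in the manner of Lessard, Recht and Packard \cite{lrp}. Securing a phase margin through a fractional order goes back to Bode \cite{bode}, and fractional momentum in continuous time is studied in \cite{ranoto}. Algorithm~\ref{alg:nest} nests inexact accelerated proximal point methods \cite{guler,ms}, and relies on the linear accumulation of errors identified in \cite{dgn}. Iterations built from conformal maps are classical for nonsymmetric linear systems \cite{env}, and a related robust control argument for exact gradients appears in \cite{ups}. The resisting oracle is due to Nemirovski and Yudin \cite{ny}.

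\subsection{Notation}

The minimizer of $F$ is $x^*$, and $\Delta(x)=F(x)-F(x^*)$. The symbol $\E_k$ denotes expectation given everything that precedes the drawing of $g_k$. A \emph{method} chooses its points as deterministic functions of the answers received so far, and knows $\mu$, $L$ and $\epsilon$. For the methods below, all iterates are square integrable, by \eqref{rel} and induction. Logarithms are natural.

We write $D(x,y)=F(x)-F(y)-\ip{\nabla F(y)}{x-y}$. Expanding this definition gives
\begin{equation}\label{four}
\ip{\nabla F(y)-\nabla F(y')}{x'-x}=D(x',y')-D(x,y')-D(x',y)+D(x,y).
\end{equation}
We also use the following standard consequences of \eqref{class} \cite{nest}:
\begin{equation}\label{std}
D(x,y)\ge\frac{\|\nabla F(x)-\nabla F(y)\|^2}{2L},\qquad
\frac\mu2\|x-x^*\|^2\le\Delta(x)\le\frac{\|\nabla F(x)\|^2}{2\mu}.
\end{equation}

\section{The Tests Without Unbiasedness}\label{sec:tests}

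Once bias is allowed, the restriction $\theta<1$ is necessary, since $g_k=0$ satisfies \eqref{tests} with $\theta=1$. No other restriction is needed.

\begin{lem}\label{lem:tests}
Suppose that \eqref{tests} holds with $0<\theta<1$ and $\nu>0$. If $\nu^2\ge\theta(1-\theta)$, then $g_k/c$ satisfies \eqref{rel} with
\[
c=1-\theta+\frac{\nu^2}{1-\theta},\qquad \tan\phi=\frac{\nu}{1-\theta}.
\]
Otherwise, $g_k$ satisfies \eqref{rel} with $\epsilon^2=\theta^2+\nu^2<1$.
\end{lem}

\begin{proof}
Write $g_k=tu_k+w$ with $w\perp u_k$. Then $\E_k(t-1)^2\le\theta^2$, so for $c\ge1$ Minkowski's inequality gives
\[
\E_k\|g_k/c-u_k\|^2\le\frac{(c-1+\theta)^2+\nu^2}{c^2}\,\|u_k\|^2 .
\]
In the first case the stated $c$ is at least one, and the fraction equals $\nu^2/(\nu^2+(1-\theta)^2)$. In the second case take $c=1$.
\end{proof}

The setting of \cite{bbn} is covered for all $\theta$ and $\nu$. Indeed, if $g_k$ is unbiased and $c=1+\theta^2+\nu^2$, then $\E_k\|g_k\|^2\le c\|u_k\|^2$, and $g_k/c$ satisfies \eqref{rel} with $\epsilon^2=1-1/c$. In that special case the bounds of \cite{vbs,gsw} are stronger than ours.

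More generally, only the bias affects the exponent. Suppose that $\|\E_kg_k-u_k\|\le\epsilon\|u_k\|$ and that the conditional variance of $g_k$ is at most $\sigma^2\|u_k\|^2$. Martingale differences are orthogonal, so the average of $m$ estimates taken at one point satisfies \eqref{rel} at level $\epsilon+\sigma/\sqrt m$. The required $m$ does not depend on $\kappa$.

From now on we assume \eqref{class} and \eqref{rel}.

\section{Analysis}\label{sec:an}

We give two methods with nonasymptotic guarantees. The first applies at every error level. The second has a better exponent when the level is very small.

\subsection{Momentum with Long Memory}

For $0<b<1/2$, define weights by $(1-z)^b=1-\sum_{j\ge1}w_jz^j$. They satisfy
\[
w_1=b,\qquad w_{j+1}=\frac{j-b}{j+1}\,w_j ,
\]
so they are positive and decreasing. The method uses them to spread the momentum over all previous steps. Formally, $b=0$ gives the gradient method and $b=1$ gives the heavy ball method.

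\begin{algorithm}[H]
\caption{Long Memory Method}\label{alg:long}
{\bf Input:} $x_0$, and $b$ with $0<b<1/2-\phi/\pi$.\\
Set $\delta=\cos(\pi b)-\epsilon>0$, \ $\alpha=\delta/(4L)$, \ $\gamma=\big(\delta^2/(8\kappa)\big)^{1/(1+b)}$, \ $\beta=1-\gamma$.
\begin{algorithmic}[1]
\For{$k=0,1,\dots$}
\State $s_k=-\alpha g_k+\sum_{j=1}^kw_j\beta^js_{k-j}$
\State $x_{k+1}=x_k+s_k$
\EndFor
\end{algorithmic}
\end{algorithm}

Note that $\gamma\le1/4$. For $0<r<1$, let $\mathcal N_r$ denote convolution with the coefficients of $(1-rz)^b$:
\[
(\mathcal N_ra)_k=a_k-\sum_{j=1}^kw_jr^ja_{k-j}.
\]
The iteration then reads $\mathcal N_\beta s=-\alpha g$. Fix $T\ge1$, put $u^+_k=u_{k+1}$, and define
\[
S=\sum_{k=0}^{T-1}\beta^{-k}\ip{(\mathcal N_\beta u^+)_k}{s_k},\quad
U=\sum_{k=0}^{T-1}\beta^{-k}\|u_{k+1}\|^2,\quad
W=\sum_{k=0}^{T-1}\beta^{-k}\|u_{k+1}-u_k\|^2 .
\]
The proof compares two estimates of $S$. The lower estimate holds for any sequence of points.

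\begin{lem}\label{lem:convex}
We have $\displaystyle S\ge\gamma^b\beta^{1-T}\Delta(x_T)-\Delta(x_0)-\frac{\gamma^{1+b}}{\mu}U+\frac1{2L}W$.
\end{lem}

\begin{proof}
Let $h_k=1-\sum_{j=1}^kw_j\beta^j$, so that
\[
(\mathcal N_\beta u^+)_k=h_ku_{k+1}+\sum_{i=1}^kw_{k+1-i}\beta^{k+1-i}(u_{k+1}-u_i).
\]
The coefficients on the right add up to one. Apply \eqref{four} with $y=x'=x_{k+1}$, $x=x_k$, and $y'$ equal to $x^*$ or $x_i$. With $m_k=\beta^{-k}h_k$, this gives
\begin{align*}
S={}&\sum_{k=0}^{T-1}\beta^{-k}D(x_k,x_{k+1})+\sum_{k=0}^{T-1}m_k\big(\Delta(x_{k+1})-\Delta(x_k)\big)\\
&+\sum_{i=1}^{T-1}\beta^{1-i}\sum_{k=i}^{T-1}w_{k+1-i}\big(D(x_{k+1},x_i)-D(x_k,x_i)\big).
\end{align*}
The first sum is at least $W/(2L)$ by \eqref{std}. Each inner sum on the second line is nonnegative by summation by parts, because $w_j$ decreases, $D\ge0$ and $D(x_i,x_i)=0$.

For the remaining sum, observe that $m_k=\gamma^b\beta^{-k}+\sum_{j\ge1}w_{k+j}\beta^j$. Hence $m_{T-1}\ge\gamma^b\beta^{1-T}$ and $m_k-m_{k-1}\le\gamma^{1+b}\beta^{-k}$. Also $m_0=1$. Summation by parts bounds this sum from below by
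\[
\gamma^b\beta^{1-T}\Delta(x_T)-\Delta(x_0)-\gamma^{1+b}\sum_{k=1}^{T-1}\beta^{-k}\Delta(x_k).
\]
By \eqref{std}, the last sum is at most $U/(2\mu\beta)\le U/\mu$.
\end{proof}

The upper estimate rests on the fact that $\mathcal N_r$ shifts phases by less than $\pi b/2$.

\begin{lem}\label{lem:phase}
Let $C=\cos(\pi b)$. For any sequences $a$ and $v$ in $\R^d$, and $g=\mathcal N_rv$,
\[
\sum_{k=0}^{T-1}\ip{(\mathcal N_ra)_k}{v_k}\ge\sum_{k=0}^{T-1}\Big(\frac C2\|a_k\|^2-\frac1{2C}\|g_k-a_k\|^2\Big).
\]
\end{lem}

\begin{proof}
Neither side involves entries of index $T$ or more. We may therefore set $v_k=0$ for $k\ge T$, recompute $g=\mathcal N_rv$, and then set $a_k=g_k$ for $k\ge T$. Extended by zero to $k<0$, all three sequences lie in $\ell_2(\mathbb Z)$.

The left side is now $\ip{\mathcal N_ra}{\mathcal N_r^{-1}g}=\ip{\mathcal Ra}{g}$, where $\mathcal R$ is the Fourier multiplier with symbol $\exp(2ib\arg(1-re^{it}))$. This symbol has modulus one and real part at least $C$. By Parseval's identity,
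\[
\ip{\mathcal Ra}{g}\ge C\|a\|^2-\|a\|\,\|g-a\|\ge\frac C2\|a\|^2-\frac1{2C}\|g-a\|^2 .
\]
The claim follows because $g-a$ vanishes for $k\ge T$.
\end{proof}

\begin{thm}\label{thm:long}
(Arbitrary Error Level.) Suppose that \eqref{class} and \eqref{rel} hold. Then the iterates of Algorithm~\ref{alg:long} satisfy
\begin{equation}\label{mainrate}
\E\,\Delta(x_T)\le\gamma^{-b}(1-\gamma)^{T-1}\Delta(x_0),\qquad
\gamma=\Big(\frac{(\cos\pi b-\epsilon)^2}{8\kappa}\Big)^{1/(1+b)},
\end{equation}
for all $T\ge1$. Consequently, every $p>p_1$ is attainable.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:phase} with $r=\sqrt\beta$, $a_k=\beta^{-k/2}u_{k+1}$ and $v_k=-\beta^{-k/2}s_k/\alpha$. Then $(\mathcal N_rv)_k=\beta^{-k/2}g_k$, and we obtain
\[
S\le-\frac{\alpha C}2U+\frac\alpha{2C}X,\qquad X=\sum_{k=0}^{T-1}\beta^{-k}\|g_k-u_{k+1}\|^2 .
\]
Write $g_k-u_{k+1}=(g_k-u_k)+(u_k-u_{k+1})$. By \eqref{rel} and Minkowski's inequality,
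\[
\sqrt{\E X}\le\epsilon\big(\sqrt{\E U}+\sqrt{\E W}\big)+\sqrt{\E W}\le\epsilon\sqrt{\E U}+2\sqrt{\E W}.
\]
Since $C=\epsilon+\delta$, the Cauchy--Schwarz inequality gives $\E X\le C(\epsilon\,\E U+4\,\E W/\delta)$. Therefore
\[
\E S\le-\frac{\alpha\delta}2\,\E U+\frac{2\alpha}\delta\,\E W=-\frac{\gamma^{1+b}}\mu\,\E U+\frac1{2L}\,\E W .
\]
Comparison with Lemma~\ref{lem:convex} proves \eqref{mainrate}.

It follows that $T\ge1+\gamma^{-1}\log(\gamma^{-b}/\eta)$ iterations reduce the gap by the factor $\eta$. If $p>p_1$, we can choose $b<1/2-\phi/\pi$ with $1/(1+b)<p$, and this count is then $O(\kappa^p\log(1/\eta))$.
\end{proof}

By \eqref{mainrate}, the method can be restarted every $O(\gamma^{-1}\log\gamma^{-1})$ iterations. This bounds its memory and preserves the attainable exponents.

\subsection{Nested Proximal Steps}

As $\epsilon\to0$, the exponent $p_1$ tends to $2/3$. To approach $1/2$, we build a long proximal step out of short ones and repeat the construction. The number of levels grows with $\kappa$, so the error must not be amplified by a constant factor at each level. We avoid this by charging each level only for the part of the variance of the errors that appears at that level.

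Fix $B\ge200$. A \emph{record} is a finite list of query points $y$ with positive weights of sum one. At each point we have $u=\nabla F(y)$, the estimate $g$, and the error $e=g-u$. A bar denotes the weighted mean over the record, and $\var(v)=\overline{\|v-\bar v\|^2}$. These averages involve no probability.

An \emph{$h$-solver} takes vectors $c$ and $\ell$, and approximates the minimizer of $F(x)-\ip{\ell}{x}+\|x-c\|^2/(2h)$ in the following sense. It returns a point $x$ and the record of its queries, whose length and weights are fixed in advance. For \emph{arbitrary} errors, these must satisfy
\begin{equation}\label{solver}
\frac{B^2}h\Gamma+\var(u)\le B^3\var(e)+\|\bar g-\ell\|^2,\qquad
\Gamma=\overline{D(x,y)}+\frac{\|x-c+h(\bar g-\ell)\|^2}{2h}.
\end{equation}
A single query at $y=c$, followed by $x=c-h(g-\ell)$, gives $\Gamma\le Lh^2\|g-\ell\|^2/2$. This is an $h$-solver for $h=1/(B^2L)$.

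We next turn an $h$-solver into an $h'$-solver, where $h'=B^2h$. Replace $F(x)$ by $h'(F(c+x)-\ip\ell x)$, replace $g$ by $h'(g-\ell)$, and divide all steplengths by $h'$. Solvers are carried to solvers, since both sides of \eqref{solver} are multiplied by $h'^2$. It thus suffices to treat $c=\ell=0$, $h'=1$ and $h=B^{-2}$.

\begin{algorithm}[H]
\caption{One Level of the Nested Method}\label{alg:nest}
{\bf Input:} an $h$-solver with $h=B^{-2}$.\\
Set $n=\lceil5B\log B\rceil+1$, \ $A_0=0$, \ $x_0=z_0=0$.
\begin{algorithmic}[1]
\For{$i=0,\dots,n-1$}
\State Find $a_i>0$ such that $a_i^2=hA_{i+1}(1+A_{i+1})$, where $A_{i+1}=A_i+a_i$
\State Set $\tau_i=a_i/A_{i+1}$ and $\sigma_i=a_i/(1+A_{i+1})$
\State Call the $h$-solver with $c_i=(1-\tau_i)x_i+\tau_iz_i$ and $\ell_i=-z_i$
\State Let $x_{i+1}$ be its output and $\bar g_i$ the mean estimate in its record
\State Set $d_i=\bar g_i+z_i$ and $z_{i+1}=z_i-\sigma_id_i$
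\EndFor
\State Return $x_n$ and the union of the records, with the weights of record $i$ multiplied by $a_i/A_n$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:nest}
Algorithm~\ref{alg:nest} satisfies \eqref{solver} with steplength $1$ and $c=\ell=0$.
\end{lem}

\begin{proof}
We have $\sigma_i\tau_i=h$ and $\sigma_i\le\tau_i\le1$, hence $h\le\sigma_i\le1/B\le\tau_i$. Thus $A_1\ge h$, $A_{i+1}\ge e^{1/B}A_i$, and $A:=A_n\ge B^3$. A subscript $i$ will refer to call $i$, and $[v_i]$ will denote $\sum_ia_iv_i/A$. Averaging the guarantees of the calls gives
\begin{equation}\label{inner}
B^4[\Gamma_i]+[\var_i(u)]\le B^3[\var_i(e)]+[\|d_i\|^2].
\end{equation}

\emph{Step 1: a potential function.} Let $\bar e$ be the mean error over the whole record, and let $\hat x$ minimize $F(x)+\ip{\bar e}{x}+\|x\|^2/2$. Then $\hat u:=\nabla F(\hat x)=-\hat x-\bar e$. Put
\[
Z_i=z_i-\hat x,\qquad \tilde e_i=\bar e_i-\bar e,\qquad r_i=x_{i+1}-c_i+hd_i .
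\]
The updates give
\begin{align}
\bar u_i-\hat u&=(1-\sigma_i)d_i-Z_{i+1}-\tilde e_i,\label{id1}\\
A_{i+1}x_{i+1}-A_ix_i-a_i\hat x&=a_i(Z_{i+1}+r_i/\tau_i).\label{id2}
\end{align}
Let $\zeta_i$ and $\chi_i$ be the means of $D(x_{i+1},y)$ and $D(\hat x,y)$ over record $i$, so that $\Gamma_i=\zeta_i+\|r_i\|^2/(2h)$. Average \eqref{four} over this record, with $y'=\hat x$ and $x'=x_{i+1}$. Taking $x=x_i$ with weight $A_i$ and $x=\hat x$ with weight $a_i$, we get
\[
A_{i+1}D(x_{i+1},\hat x)-A_iD(x_i,\hat x)\le a_i\big(\ip{\bar u_i-\hat u}{Z_{i+1}+r_i/\tau_i}+\zeta_i/\tau_i-\chi_i\big).
\]
Define $V_i=A_iD(x_i,\hat x)+\frac12(1+A_i)\|Z_i\|^2$. Using \eqref{id1}, $Z_i=Z_{i+1}+\sigma_id_i$ and $(1+A_i)\sigma_i=a_i(1-\sigma_i)$, we obtain
\begin{align*}
\frac{V_{i+1}-V_i}{a_i}\le{}&-\frac12\|Z_{i+1}\|^2-\frac{\sigma_i(1-\sigma_i)}2\|d_i\|^2-\chi_i+\frac{\zeta_i}{\tau_i}\\
&-\ip{\tilde e_i}{Z_{i+1}}+\frac1{\tau_i}\ip{(1-\sigma_i)d_i-Z_{i+1}-\tilde e_i}{r_i}.
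\end{align*}
By Young's inequality, the four products on the second line are at most, in order,
\[
\frac{\|Z_{i+1}\|^2}8+2\|\tilde e_i\|^2,\quad
\frac{\sigma_i(1-\sigma_i)}4\|d_i\|^2+\frac{\|r_i\|^2}{h\tau_i},\quad
\frac{\|Z_{i+1}\|^2}8+\frac{2\|r_i\|^2}{\tau_i^2},\quad
\|\tilde e_i\|^2+\frac{\|r_i\|^2}{4\tau_i^2}.
\]
Moreover $\|r_i\|^2/\tau_i^2\le2\Gamma_i$, $(\zeta_i+\|r_i\|^2/h)/\tau_i\le2B\Gamma_i$ and $\sigma_i(1-\sigma_i)\ge h/2$. Multiplying by $a_i/A$ and summing over $i$ yields
\begin{equation}\label{pot}
D(x_n,\hat x)+\frac{\|Z_n\|^2}2+\frac{[\|Z_{i+1}\|^2]}4+\frac{[\|d_i\|^2]}{8B^2}+[\chi_i]\le R:=\frac{\|\hat x\|^2}{2A}+3[\|\tilde e_i\|^2]+3B[\Gamma_i].
\end{equation}

\emph{Step 2: bounds on the output.} Summing \eqref{id2} gives $x_n-\hat x=[Z_{i+1}+r_i/\tau_i]$, so $\|x_n-\hat x\|\le3\sqrt R$. The update of $z_i$ gives $(1+A)z_n=-A\bar g$. Hence
\[
\bar u-\hat u=\bar g+\hat x=-(1+1/A)Z_n-\hat x/A ,
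\]
and this vector has norm at most $2\sqrt R$. By \eqref{four},
\[
\overline{D(x_n,y)}=D(x_n,\hat x)+[\chi_i]-\ip{\bar u-\hat u}{x_n-\hat x}\le7R .
\]
Also $\|x_n+\bar g\|\le5\sqrt R$, so $\Gamma\le20R$. Finally, \eqref{id1} and \eqref{pot} give
\[
[\|\bar u_i-\bar u\|^2]\le[\|\bar u_i-\hat u\|^2]\le3\big(8B^2+4+\tfrac13\big)R\le25B^2R .
\]

\emph{Step 3: closing the recursion.} Insert $\|\hat x\|^2\le2\|\bar g\|^2+8R$ in the definition of $R$. Since $4/A\le1/54$,
\[
53R\le54\big(\|\bar g\|^2/A+3[\|\tilde e_i\|^2]+3B[\Gamma_i]\big).
\]
As $B\ge200$ and $A\ge B^3$, Step 2 and \eqref{pot} now give
\[
B^2\Gamma+[\|\bar u_i-\bar u\|^2]+[\|d_i\|^2]\le53B^2R\le\|\bar g\|^2+B^3[\|\tilde e_i\|^2]+B^4[\Gamma_i].
\]
Add \eqref{inner}. The terms in $\Gamma_i$ and $d_i$ cancel. Applying $\var(v)=[\var_i(v)]+[\|\bar v_i-\bar v\|^2]$ to $u$ and $e$ leaves $B^2\Gamma+\var(u)\le B^3\var(e)+\|\bar g\|^2$.
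\end{proof}

\begin{thm}\label{thm:nest}
(Small Error Level.) Suppose that \eqref{class} and \eqref{rel} hold with $\epsilon\le10^{-5}$. Then the following exponent is attainable:
\[
p_2=\frac12+\frac{\log(3\log(1/\epsilon))}{\log(1/\epsilon)} .
\]
\end{thm}

\begin{proof}
Take $B=\epsilon^{-1/2}$. Starting from the one-query solver, apply Lemma~\ref{lem:nest} a total of $J=1+\lceil\log(16\kappa)/(2\log B)\rceil$ times. The result is an $h$-solver with $h\ge16/\mu$. Since $n\le6B\log B$, it makes $n^J\le n^2(16\kappa)^{p_2}$ queries. It suffices to show that one call with $\ell=0$ gives $\E\Delta(x)\le\Delta(c)/2$.

Let $M=\E\|\bar u\|^2$ and $M'=\E\,\overline{\|u\|^2}$. The weights are fixed in advance, so \eqref{rel} gives $\E\,\overline{\|e\|^2}\le M'/B^4$. The right side of \eqref{solver} is at most $B^3\overline{\|e\|^2}+2\|\bar u\|^2$. Hence $(B^2/h)\E\Gamma+M'\le M'/B+3M$, which implies
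\[
\E\Gamma\le3hM/B^2,\qquad \E\|\bar e\|^2\le4M/B^4 .
\]
By convexity, $F(x)-F(x')\le\ip{\bar u}{x-x'}+\overline{D(x,y)}$ for every $x'$.

First take $x'=c$, and write $x-c=-h\bar u-h\bar e+r$. Young's inequality gives $F(x)-F(c)\le-\frac h2\|\bar u\|^2+h\|\bar e\|^2+2\Gamma$, and so
\[
\E\Delta(x)\le\Delta(c)-hM/4 .
\]
Next take $x'=x^*$. By \eqref{std}, $\ip{\bar u}{x-x^*}\le\|\bar u\|^2/\mu+\Delta(x)/2$, and so
\[
\E\Delta(x)\le2M/\mu+2\E\Gamma\le hM/4 .
\]
Adding the last two displays completes the proof.
\end{proof}

\section{The Optimal Rate}\label{sec:opt}

With exact gradients, the optimal rate on quadratics is determined by the interval $[\mu,L]$. Under \eqref{rel}, that role is played by the set
\[
\Omega=\{w\in\mathbb C:\ |w-\lambda|\le\epsilon\lambda\ \text{ for some }\lambda\in[\mu,L]\}.
\]
It is compact, convex and symmetric about the real axis. It lies in the sector $|\arg w|\le\phi$ and does not contain $0$. Let
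\[
\Psi(z)=\sum_{j\ge-1}\psi_jz^j,\qquad\psi_{-1}<0,
\]
be the conformal map from the unit disc onto the exterior of $\Omega$ in the Riemann sphere. Its coefficients are real by symmetry. By Carath\'eodory's theorem it extends continuously to the unit circle, which it maps into $\Omega$. We define $\rho_*\in(0,1)$ by
\[
\Psi(\rho_*)=0 .
\]
For $\kappa=1$ this gives $\rho_*=\epsilon$, and for $\epsilon=0$ it gives the Chebyshev rate $(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Appendix~\ref{app} shows that, for $\kappa>1$,
\begin{equation}\label{size}
\frac15\Big(\frac{1-\epsilon}{8\kappa}\Big)^{p_*}\le1-\rho_*\le\frac2{((\kappa-1)\cos\phi)^{p_*}} .
\end{equation}

\subsection{A Lower Bound}

\begin{thm}\label{thm:low}
(Lower Bound.) Let $T\ge1$ and $d\ge2T+1$. Consider any method that queries $x_0,\dots,x_{T-1}$ and returns $x_T$, and allow it to see exact function values. There are a quadratic $F$ satisfying \eqref{class} and estimates with $\|g_k-u_k\|\le\epsilon\|u_k\|$ for which
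\[
\|x_T-x^*\|\ge\rho_*^T\|x_0-x^*\|>0 .
\]
The estimates can instead be chosen to satisfy \eqref{tests}, for any $\theta\in(0,1)$ and $\nu=(1-\theta)\tan\phi$.
\end{thm}

\begin{proof}
We first work in the real space $\ell_2(\mathbb Z)$. Define $(My)_j=\sum_{m\ge-1}\psi_my_{j+m}$, the Fourier multiplier with symbol $\Psi(e^{it})$. Let $\lambda(t)$ be the smallest $\lambda\in[\mu,L]$ with $|\Psi(e^{it})-\lambda|\le\epsilon\lambda$. This function is even and lower semicontinuous. It is therefore the symbol of a real symmetric operator $H$ with
\[
\mu I\preceq H\preceq LI,\qquad\|My-Hy\|\le\epsilon\|Hy\|\quad\text{for all }y.
\]
Let $y^*_j=\rho_*^j$ for $j\ge0$ and $y^*_j=0$ for $j<0$. Then $(My^*)_j=\rho_*^j\Psi(\rho_*)=0$ for $j\ge1$, while $(My^*)_0=-\psi_{-1}/\rho_*\ne0$. Each further application of $M$ moves the last nonzero entry one place to the right. Hence $\mathcal V_k=\operatorname{span}\{My^*,\dots,M^ky^*\}$ has dimension $k$, and its elements vanish at all $j\ge k$. In particular,
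\begin{equation}\label{dist}
\operatorname{dist}(y^*,\mathcal V_k)\ge\rho_*^k\|y^*\| .
\end{equation}

Let $f(y)=\frac12\ip{y-y^*}{H(y-y^*)}$ on the space $\mathcal W=\mathcal V_T+\R y^*$, and let $P_k$ be the orthogonal projection onto $\mathcal V_k$. If $y\in\mathcal V_k$ and $k<T$, then $M(y-y^*)\in\mathcal V_{k+1}$. Consequently,
\begin{equation}\label{hide}
\|P_{k+1}\nabla f(y)\|=\|P_{k+1}H(y-y^*)\|\ge\cos\phi\,\|H(y-y^*)\|\ge\cos\phi\,\|\nabla f(y)\| .
\end{equation}

We now embed $f$ in $\R^d$, assuming by translation that $x_0=0$. Choose an orthonormal basis $\omega_1,\dots,\omega_{T+1}$ of $\mathcal W$ whose first $k$ vectors span $\mathcal V_k$ for each $k\le T$. When the method produces $x_k$, choose a unit vector $q_{k+1}$ orthogonal to $q_1,\dots,q_k$ and $x_1,\dots,x_k$. Let $Q$ be the isometry $\omega_j\mapsto q_j$, and set
\[
F(x)=f(Q^*x)+\frac\mu2\|x-QQ^*x\|^2,\qquad
g_k=QP_{k+1}\nabla f(Q^*x_k)+\mu(x_k-QQ^*x_k).
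\]
Since $q_j\perp x_k$ for $j>k$, we have $Q^*x_k\in\mathcal V_k$. The quantities $g_k$, $F(x_k)$ and $\|u_k\|$ thus depend only on $x_k$ and $q_1,\dots,q_{k+1}$, and the construction is consistent.

The vector $g_k$ is an orthogonal projection of $u_k$, and $\|g_k\|\ge\cos\phi\,\|u_k\|$ by \eqref{hide}. Hence $\|g_k-u_k\|\le\epsilon\|u_k\|$. As $x^*=Qy^*$ and $Q^*x_T\in\mathcal V_T$, the bound follows from \eqref{dist}.

For the last statement, answer with $(1-\theta)\|u_k\|^2g_k/\|g_k\|^2$. Its component along $u_k$ is $(1-\theta)u_k$, and its angle with $u_k$ is at most $\phi$.
\end{proof}

In this example $\Delta(x_T)\ge\kappa^{-1}\rho_*^{2T}\Delta(x_0)$. Letting $\eta\to0$ and using \eqref{size}, we see that no $p<p_*$ is attainable.

\subsection{A Method that Attains the Bound}

Consider the iteration that determines $x_{k+1}$ from
\begin{equation}\label{conf}
\sum_{j=-1}^k\psi_j\rho_*^{\,j}\,(x_{k-j}-x_0)=g_k .
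\end{equation}
For $\epsilon=0$ it is the heavy ball method. To obtain global convergence, we restart it from the iterates of Algorithm~\ref{alg:long} whenever it fails to contract.

\begin{algorithm}[H]
\caption{Safeguarded Conformal Method}\label{alg:conf}
{\bf Input:} a starting point and a parameter $b$ for Algorithm~\ref{alg:long}.\\
Set $\rho_0=(1+\rho_*)/2$.
\begin{algorithmic}[1]
\For{$j=1,2,\dots$}
\State Advance Algorithm~\ref{alg:long} by one iteration, and call its new iterate $\xi_j$
\State Run \eqref{conf} from $x_0=\xi_j$, and stop the run if $\|g_k\|+\|x_{k+1}-x_k\|>\rho_0^k/j$
\EndFor
\end{algorithmic}
\end{algorithm}

The next lemma measures the sensitivity of \eqref{conf} to errors. We use the norm $|v|_T=(\sum_{k=0}^T\rho^{-2k}\|v_k\|^2)^{1/2}$.

\begin{lem}\label{lem:gain}
For every $\rho\in(\rho_*,1)$ there are $\epsilon'>\epsilon$ and $K$, depending only on $\mu,L,\epsilon,\rho$, with the following property. Let $\mu I\preceq H\preceq LI$, let $x_k$ be generated by \eqref{conf} from arbitrary vectors $g_k$, and put $v_k=H(x_k-x^*)$. Then, for all $T$,
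\[
|v|_T\le|g-v|_T/\epsilon'+K\|x_0-x^*\| .
\]
\end{lem}

\begin{proof}
If $0<|z|\le1/\rho$, then $\Psi(\rho_*z)\notin\Omega$. By compactness there is $\epsilon'>\epsilon$ with $|\Psi(\rho_*z)-\lambda|\ge\epsilon'\lambda$ for all such $z$ and all $\lambda\in[\mu,L]$. Thus $\Phi(z)=H(\Psi(\rho_*z)I-H)^{-1}$ is analytic on $|z|\le1/\rho$, has norm at most $1/\epsilon'$ there, and vanishes at $0$. In terms of generating functions, \eqref{conf} becomes
\[
\sum_kv_kz^k=\Phi(z)\sum_k(g_k-v_k)z^k+\frac{\Phi(z)\Psi(\rho_*z)}{1-z}(x_0-x^*).
\]
The fraction is analytic on the same disc, because $\Phi(0)=0$ and $\Psi(\rho_*)=0$. On $|z|=1/\rho$ it is bounded independently of $H$. Deleting the terms with $k>T$ from the sum on the right does not affect $v_0,\dots,v_T$. Parseval's identity on $|z|=1/\rho$ then gives the claim.
\end{proof}

\begin{thm}\label{thm:opt}
(Optimal Asymptotic Rate.) Suppose that \eqref{class} and \eqref{rel} hold. With probability one, some run of Algorithm~\ref{alg:conf} never stops, and along that run
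\[
\limsup_{k\to\infty}\|x_k-x^*\|^{1/k}\le\rho_* .
\]
If $F$ is quadratic, no safeguard is needed: for each $\rho\in(\rho_*,1)$, iteration \eqref{conf} satisfies $\E\|x_k-x^*\|^2\le K\rho^{2k}\|x_0-x^*\|^2$ for all $k$, with $K$ depending only on $\mu,L,\epsilon,\rho$.
\end{thm}

\begin{proof}
Fix $\rho\in(\rho_*,1)$, and use Lemma~\ref{lem:gain} with $H=\nabla^2F(x^*)$. If $F$ is quadratic, then $v_k=u_k$. Minkowski's inequality and \eqref{rel} give $(1-\epsilon/\epsilon')(\E|v|_T^2)^{1/2}\le K\|x_0-x^*\|$, which proves the second statement.

In general, $\nabla F(x)=H(x-x^*)+o(\|x-x^*\|)$. With $\epsilon_1=(\epsilon+\epsilon')/2$, there is therefore $r=r(\rho)>0$ such that
\begin{equation}\label{local}
\E_k\|g_k-v_k\|^2\le\epsilon_1^2\|v_k\|^2
\end{equation}
whenever $\|x_k-x^*\|\le r$.

Fix a run, condition on the history before it, and fix an integer $m\ge0$. Let $\tau$ be the first $k$ such that either the run has stopped before querying $x_k$, or $k\ge m$ and $\|x_k-x^*\|>r$. Continue \eqref{conf} artificially with $g_k=v_k$ for $k\ge\tau$. The first $m$ errors $g_k-v_k$ of this sequence have second moments $O(\|x_0-x^*\|^2)$, and all later ones satisfy \eqref{local}. The argument used for quadratics now gives
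\begin{equation}\label{stopped}
\E\sum_{k\le\tau}\rho^{-2k}\|x_k-x^*\|^2\le K_{\rho,m}\|x_0-x^*\|^2 .
\end{equation}

\emph{Some run never stops.} Take $\rho=\rho_0$ and $m=0$, and let $j$ be so large that $1/(j(1-\rho_0))\le r/2$. If $\|\xi_j-x^*\|\le r/2$, the stopping rule keeps all query points of run $j$ within distance $r$ of $x^*$. By Markov's inequality, \eqref{stopped}, and $\E_k\|g_k\|^2\le4L^2\|x_k-x^*\|^2$, the run stops with conditional probability at most
\[
j^2\,\E\sum_{k<\tau}\rho_0^{-2k}\big(\|g_k\|+\|x_{k+1}-x_k\|\big)^2\le K'j^2\|\xi_j-x^*\|^2 ,
\]
where we may take $K'\ge1$. If $\|\xi_j-x^*\|>r/2$, the right side exceeds one and is still an upper bound. Hence all runs stop with probability at most $K'j^2\,\E\|\xi_j-x^*\|^2$. Here $\xi_j$ is defined on every outcome by continuing Algorithm~\ref{alg:long} with exact gradients if it is never resumed. This bound tends to zero by Theorem~\ref{thm:long}.

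\emph{That run converges to $x^*$.} By the stopping rule, $x_k$ converges and $g_k\to0$. Let $t=(1+\epsilon)/2$. At every query, the event $\|g_k-u_k\|\le t\|u_k\|$ has conditional probability at least $1-\epsilon^2/t^2>0$. By the conditional Borel--Cantelli lemma, it almost surely occurs infinitely often. On this event $\|u_k\|\le\|g_k\|/(1-t)$, so the gradient vanishes at the limit.

\emph{The rate.} Let $\rho\in(\rho_*,1)$. Since $x_k\to x^*$, we have $\tau=\infty$ for some $m$. By \eqref{stopped}, applied to the countably many pairs $(j,m)$, we get $\|x_k-x^*\|=O(\rho^k)$ almost surely. Now let $\rho$ decrease to $\rho_*$ along a sequence.
\end{proof}

The dimension in Theorem~\ref{thm:low} grows with $T$. In an infinite-dimensional Hilbert space, where the proofs of our upper bounds apply unchanged, a single quadratic serves for all $T$. Indeed, $\Omega$ lies in the open right half-plane, so $\|I-tM\|<1$ for small $t>0$. The vectors $y^*-(I-tM)^ky^*\in\mathcal V_k$ therefore converge to $y^*$. We can then take $\mathcal W$ to be the closure of $\bigcup_k\mathcal V_k$ and continue the construction indefinitely.

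\section{Final Remarks}\label{sec:fin}

The inner product and orthogonality tests permit polynomial acceleration whenever $\theta<1$, with no further assumption on the bias. Their optimal asymptotic rate is $\rho_*$, with $\tan\phi=\nu/(1-\theta)$, provided that $\nu^2\ge\theta(1-\theta)$. This range contains every $\nu\ge1/2$, and in particular the parameters recommended in \cite{bbn}. For the norm condition \eqref{rel}, the rate $\rho_*$ is optimal at every error level.

The main open question is whether exponents arbitrarily close to $p_*$ are attainable, that is, whether they hold from the first iteration uniformly over the class \eqref{class}. Theorem~\ref{thm:opt} does not settle this, because its transient depends on the modulus of continuity of the Hessian. Theorem~\ref{thm:nest} shows that the gap closes as $\epsilon\to0$, although it improves on Theorem~\ref{thm:long} only for extremely small $\epsilon$.

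Our bounds count gradient estimates rather than individual samples. As in \cite{bbn}, the tests are assumed to hold with the true gradient, and we have not analyzed their sample-based approximations.

\appendix
\section{Proof of the estimate \eqref{size}}\label{app}

\begin{proof}
Let $G=-\log|\Psi^{-1}|$ outside $\Omega$ and $G=0$ on $\Omega$. This is the Green function of the exterior of $\Omega$. It is continuous and subharmonic in $\mathbb C$, positive and harmonic outside $\Omega$, and equal to $\log|w|+O(1)$ at infinity. Also $G(0)=\log(1/\rho_*)$.

\emph{Left inequality.} Since $\Omega$ lies in the disc $|w|\le2L$, the maximum principle gives $G(w)\ge\log(|w|/(2L))$. The region $\{0<|w|<4L,\ |\arg(-w)|<\pi-\phi\}$ does not meet $\Omega$. In this region,
\[
G(w)\ge\log2\cdot\operatorname{Re}\big((-w/(4L))^{p_*}\big),
\]
because the right side is harmonic, vanishes on the two bounding segments, and is at most $\log2$ on the arc. Harnack's inequality in the disc $|w|<(1-\epsilon)\mu$ now gives
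\[
G(0)\ge\frac13\,G\Big(-\frac{(1-\epsilon)\mu}2\Big)\ge t:=\frac{\log2}3\Big(\frac{1-\epsilon}{8\kappa}\Big)^{p_*}.
\]
Since $t\le0.1$, we have $1-\rho_*\ge1-e^{-t}\ge0.95\,t$, and the inequality follows.

\emph{Right inequality.} Define
\[
\Psi_1(z)=\mu-\frac{(L-\mu)\cos\phi}{z}\Big(\frac{1-z}2\Big)^{1/p_*}.
\]
For $0\le s\le2\pi$ we have $\Psi_1(e^{is})=\mu+re^{i\vartheta}$, where $0\le r\le(L-\mu)\cos\phi$ and $\vartheta=\phi(1-s/\pi)$. Put $\lambda=\mu+r/\cos\phi\in[\mu,L]$. Since $|\vartheta|\le\phi$,
\[
|\Psi_1(e^{is})-\lambda|\le r\tan\phi\le\epsilon\lambda ,
\]
so $\Psi_1$ maps the unit circle into $\Omega$. The function $G(\Psi_1(z))+\log|z|$ is subharmonic in the punctured disc, bounded near $0$, and zero on the circle. It is therefore nonpositive.

By the intermediate value theorem, $\Psi_1$ has a zero $\rho_1\in(0,1)$. Evaluating the function above at $\rho_1$ gives $\rho_*\ge\rho_1$. Finally, $\Psi_1(\rho_1)=0$ implies $1-\rho_1\le2((\kappa-1)\cos\phi)^{-p_*}$.
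\end{proof}

\end{document}
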